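\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
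\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[Fusion categories of almost all dimensions]{Fusion categories of almost all dimensions and applications to simple categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for all integers $n$ outside a set of arbitrarily small upper density, every fusion category of Frobenius--Perron dimension $n$ is built by group extensions and Morita equivalences from one of finitely many fusion categories. As a consequence, the integers that are dimensions of simple fusion categories have natural density $0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic problem about fusion categories, and about semisimple Hopf algebras, is to decide how much of their structure comes from finite groups. Throughout, fusion categories are over $\mathbb{C}$, and \emph{dimension} means Frobenius--Perron dimension. Say that $\cC$ \emph{reduces to $\cD$ through} the finite groups $G_1,\ldots,G_r$ if there are fusion categories $\cD=\cC_0,\cC_1,\ldots,\cC_r=\cC$ such that each $\cC_i$ is Morita equivalent to a $G_i$-extension of $\cC_{i-1}$. In that case $\dim\cC=|G_1|\cdots|G_r|\dim\cD$. The categories that reduce to $\Vect$ are the \emph{weakly group-theoretical} ones, and Etingof, Nikshych and Ostrik asked whether every fusion category of integer dimension is of this kind \cite[Question~2]{ENO11}.

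They proved this when the dimension has at most two prime divisors, and for integral categories whose dimension is a product of three distinct primes. Natale~\cite{Natale} treated many further dimensions for non-degenerate braided categories. For general fusion categories, the published results that we know of concern sets of dimensions of density $0$.

For finite groups, by contrast, a typical order is an easy case. Almost every $n$ has a prime divisor $p$ such that no divisor $d>1$ of $n$ is congruent to $1$ modulo $p$, and then Sylow's theorem produces a normal subgroup. Arguments of this kind were used by Dornhoff~\cite{Dornhoff} to show that the orders of simple groups have density $0$, and by Bertram~\cite{Bertram} to find large cyclic normal subgroups in groups of almost all orders. They do not carry over directly, as a fusion category has no conjugate subgroups to count.

In this paper we extract a substitute for Sylow's congruence from the modular data of the Drinfeld centre. It gives the following asymptotic form of the statement asked about in \cite{ENO11}.

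\begin{maintheorem}\label{thm:A}
For every $\varepsilon>0$ there are a constant $A$ and a set $E\subseteq\NN$ of upper density at most $\varepsilon$ with the following property. If $n\in\NN\setminus E$, then every fusion category of dimension $n$ reduces, through finite simple groups $G_1,\ldots,G_r$, to a fusion category $\cD$ with
\[
\dim\cD\cdot\prod_{G_i\text{ non-abelian}}|G_i|\leq A.
\]
\end{maintheorem}

There are only finitely many fusion categories of each integer dimension \cite{ENO05}, so $\cD$ comes from a finite list depending only on $\varepsilon$. We do not prove that $\cD$ can be taken to be $\Vect$, and so the question in \cite{ENO11} itself is not settled here. Proving that on any set of dimensions of density $1$ would prove it in all dimensions; see Remark~\ref{rem:tight}.

A fusion category $\cC\neq\Vect$ is \emph{simple} if its only fusion subcategories are $\Vect$ and $\cC$. In Section~\ref{sec:applications} we deduce the analogue of Dornhoff's theorem, together with a reduction in explicit dimensions.

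\begin{maintheorem}\label{thm:B}\mbox{}
\begin{enumerate}
\item The set of integers that are dimensions of simple fusion categories has natural density $0$.\label{B1}
\item For all $n$ in a set of natural density $1$, every semisimple complex Hopf algebra of dimension $n$ has a proper Hopf subalgebra other than $\mathbb{C}$.\label{B2}
\item If $a\in\NN$ and $p>2a^2$ is prime, then every fusion category of dimension $ap$ reduces to one whose dimension divides $a$. In particular, it is weakly group-theoretical if $a$ has at most two prime divisors.\label{B3}
\end{enumerate}
\end{maintheorem}

The congruence behind these results is Theorem~\ref{thm:sylow}, and the general criterion for a reduction is Theorem~\ref{thm:tannakian}.

\section{Preliminaries}

\subsection{Number theory}
The \emph{upper density} of $E\subseteq\NN$ is $\limsup_{x\to\infty}|E\cap[1,x]|/x$. When the limit exists, it is the \emph{natural density}. We write $\rad(n)$ for the product of the primes dividing $n$, and $\zeta_k$ for a primitive $k$th root of unity. A divisor $a$ of $n$ is a \emph{Hall divisor} if $\gcd(a,n/a)=1$.

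If $f=\sum_\psi f_\psi\psi$ is the expansion in characters of a function on a finite abelian group, put $\|f\|=\sum_\psi|f_\psi|$. We need the quantitative idempotent theorem of Green and Sanders.

\begin{theorem}[\cite{GS}]\label{thm:GS}
For every $K$ there is $\lambda(K)$ such that every integer-valued function $f$ on a finite abelian group with $\|f\|\leq K$ is a sum of at most $\lambda(K)$ functions, each of which is plus or minus the indicator function of a coset of a subgroup.
\end{theorem}

The next set takes the place of the residue class of $1$ in Sylow's theorem.

\begin{definition}\label{def:B}
Let $M\in\NN$ and put $L(M)=\max\{12M^2,2\lambda(16M)\}$. For a prime $p>4M^2$, let $B_M(p)$ be the set of integers $d$ for which there is an integer $u$, with $0<|u|\leq 2M\sqrt p$, such that $2ud$ is congruent modulo $p$ to a sum of at most $L(M)$ positive or negative divisors of $p^2-1$.
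\end{definition}

The set $B_M(p)$ is a union of residue classes modulo $p$, one of which is the class of $1$. Here $2u$ is invertible modulo $p$, and $p^2-1$ has $p^{o(1)}$ divisors. So there are at most $p^{2/3}$ of these classes once $p$ is large in terms of $M$.

\begin{definition}\label{def:admissible}
An integer $n$ is \emph{$(M,A)$-admissible} if $n/\rad(n)\leq M$ and $n$ has Hall divisors $a_0\mid a_1\mid\cdots\mid a_r=n$, with $a_0\leq A$, such that for every $i<r$ and every prime $p$ dividing $a_{i+1}/a_i$:
\begin{enumerate}
\item $p>2a_i^2$ and $p>4M^2$, and\label{ad1}
\item no divisor $d>p$ of $a_{i+1}/p$ lies in $B_M(p)$.\label{ad2}
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:density}
For every $\varepsilon>0$ there are $M$ and $A$ such that the integers that are not $(M,A)$-admissible have upper density at most $\varepsilon$.
\end{theorem}

\begin{proof}
If $n/\rad(n)>M$, then $n$ has a square-full divisor larger than $M$. The reciprocals of the square-full numbers have a finite sum, so we can fix $M$ such that these $n$ have upper density at most $\varepsilon/3$.

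Let $n(z)$ be the largest divisor of $n$ with no prime factor exceeding $z$, and let $y_j=\exp(\exp(2^j))$. Call $z$ a \emph{$j$-cut} of $n$ if
\[
y_j\leq z,\qquad z^{3j^2}\leq y_{j+1},\qquad n(z)\leq z^{j^2},
\]
and $n$ has no prime factor in $(z,z^{3j^2}]$. This depends only on the exponents in $n$ of the primes up to $y_{j+1}$.

First replace these exponents by independent random variables $\xi_q$, indexed by the primes, with $\Pr(\xi_q=k)=(1-1/q)q^{-k}$. Let $j$ be large, and put $I=\lfloor 2^j/\log(3j^2)\rfloor$ and $z_i=y_j^{(3j^2)^i}$, so that $z_I\leq y_{j+1}$. For $0\leq i<I$, consider the event that $\xi_q=0$ for all $q\in(z_i,z_{i+1}]$. These events are independent, and by Mertens' theorem each has probability at least $1/(6j^2)$. Whether $i$ is the largest index for which the event occurs depends only on the $\xi_q$ with $q>z_i$. Conditional on this, the expectation of $\log n(z_i)$ is therefore $\sum_{q\leq z_i}\log q/(q-1)\leq 2\log z_i$. By Markov's inequality, the probability that there is no $j$-cut is at most
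\[
\exp\bigl(-I/(6j^2)\bigr)+2/j^2 .
\]
If $J$ is large, then the sum of these bounds over $j\geq J$ is at most $\varepsilon/3$.

Now let $x$ be large, and let $J'$ be least with $y_{J'}\geq(\log x)^4$. Since $\log y_{j+1}=(\log y_j)^2$, we have $y_{J'+1}=x^{o(1)}$. Kubilius' theorem~\cite{Kubilius} states that if $y=x^{o(1)}$ and $n$ is chosen uniformly from $\NN\cap[1,x]$, then the exponents in $n$ of the primes $q\leq y$ are at total variation distance $o(1)$ from $(\xi_q)_{q\leq y}$. So all but $(\varepsilon/3+o(1))x$ integers $n\leq x$ have a $j$-cut $w_j$ for every $j$ with $J\leq j\leq J'$.

For such $n$, put $r=J'-J+1$, $a_i=n(w_{J+i})$ for $i<r$, and $a_r=n$. Then $a_0\leq A:=y_{J+1}$. Let $p$ be a prime dividing $a_{i+1}/a_i$, and put $j=J+i$. Then $p>w_j^{3j^2}$, which gives (\ref{ad1}) when $J$ is large. Moreover $\log a_{i+1}\leq p^{1/4}$. Indeed, $\log a_{i+1}\leq\log y_{j+2}=(\log y_j)^4\leq y_j^{1/4}$ if $j<J'$, and $\log a_{i+1}\leq\log x\leq y_j^{1/4}$ if $j=J'$.

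So if (\ref{ad2}) fails, then $n$ is a multiple of $pd$ for some prime $p>y_J$ and some $d\in B_M(p)$ with $p<d\leq\exp(p^{1/4})$. The number of such $n\leq x$ is at most
\[
x\sum_{p>y_J}\frac1p\cdot p^{2/3}\cdot\frac{1+p^{1/4}}{p}\leq 2x\sum_{p>y_J}p^{-13/12},
\]
which is at most $\varepsilon x/3$ when $J$ is large.
\end{proof}

For a cyclotomic integer $\alpha$, let $\mu(\alpha)$ be the mean of $|\alpha'|^2$ over the Galois conjugates $\alpha'$ of $\alpha$. The identities in the next proof go back to Cassels~\cite{Cassels}.

\begin{lemma}\label{lem:cassels}
If $P>1$ is a power of a prime $p$ and $\alpha\in\ZZ[\zeta_P]$, then $\alpha$ is a sum of at most $2\mu(\alpha)$ terms of the form $\pm\zeta_P^i$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum_{0\leq i<P/p}\zeta_P^i\alpha_i$ with $\alpha_i\in\ZZ[\zeta_p]$. The trace of $\zeta_P^i$ down to $\QQ(\zeta_p)$ is $0$ for $0<|i|<P/p$, so $\mu(\alpha)=\sum_i\mu(\alpha_i)$. Hence we may assume that $P=p$. Write $\alpha=\sum_{i=0}^{p-1}b_i\zeta_p^i$ with integers $b_i$ and with $\sum|b_i|$ as small as possible. Subtracting $b_j$ from every coefficient does not change $\alpha$, so
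\[
2(p-1)\mu(\alpha)=\sum_{i,j}(b_i-b_j)^2\geq\sum_j\sum_i|b_i-b_j|\geq p\sum_i|b_i|.\qedhere
\]
\end{proof}

\subsection{Fusion categories}
Our general reference is \cite{EGNO}. A fusion category is \emph{integral} if every simple object $X$ has integer dimension $d_X$. We give such a category, and its Drinfeld centre, the spherical structure in which the $d_X$ are the categorical dimensions. A braided fusion category is \emph{Tannakian} if it is equivalent to $\Rep(G)$ for a finite group $G$. We use the following facts.

\begin{enumerate}
\item[(F1)] A non-integral fusion category of integer dimension is a $\ZZ/2$-extension of a fusion subcategory \cite[Theorem~3.10]{GN}.
\item[(F2)] If the centre $\cZ(\cC)$ has a Tannakian subcategory $\Rep(G)$, then $\cC$ is Morita equivalent to a $G$-extension of some fusion category. If the forgetful functor sends $\Rep(G)$ to $\Vect$, then $\cC$ is itself a $G$-extension. (See \cite[Theorem~1.3 and Proposition~2.9]{ENO11}. The de-equivariantisation occurring there is Witt trivial, and hence is a centre by \cite{DMNO}.)
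\item[(F3)] An integral ribbon fusion category with trivial twist is Tannakian. In any integral ribbon fusion category, the simple objects of the M\"uger centre have twist $\pm1$. A non-degenerate fusion subcategory of a braided fusion category is a direct factor of it. (See \cite{DGNO}.)
\end{enumerate}

\subsection{Modular data}\label{sec:modular}
Let $\cC$ be an integral fusion category of dimension $n$, and let $\cM=\cZ(\cC)$. The letters $X,Y,Z$ denote simple objects of $\cM$, and $e_X$ is the corresponding standard basis vector. Let $\theta_X$ be the twists, $N_{XY}^Z$ the fusion coefficients, and $(s_{XY})$ the unnormalised $S$-matrix. Put $S=(s_{XY}/n)$ and $T=\diag(\theta_X)$. Then $d_X$ divides $n$, the matrix $S$ is symmetric and unitary, $T$ has finite order $N$, and
\begin{equation}\label{eq:balance}
s_{X\one}=d_X,\qquad s_{XY^*}=\sum_Z N_{XY}^Z\,d_Z\,\frac{\theta_Z}{\theta_X\theta_Y}.
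\end{equation}

Let $\OO$ be the ring of all algebraic integers, and let $R$ be the Grothendieck ring of $\cM$ tensored with $\OO$. By the Verlinde formula, $\omega_X(Y)=s_{XY}/d_X$ defines a homomorphism $\omega_X\colon R\to\OO$. The homomorphism $W\mapsto\Delta(W)=\diag(\omega_X(W))$ is injective, and $S^{-1}\Delta(W)S$ is the matrix of multiplication by $W$.

The Gauss sums of a centre both equal $n$, so there is a unitary representation $\rho$ of $\SL_2(\ZZ)$ with
\[
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto S,\qquad \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto T.
\]
Ng and Schauenburg~\cite{NS10} proved that $\rho$ factors through $\SL_2(\ZZ/N)$ and has entries in $\QQ(\zeta_N)$. For $a\in(\ZZ/N)^\times$, let $\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$ and put $G_a=\rho(\diag(a,a^{-1}))$. By \cite[Theorem~II]{DLN}, $G_a$ is a signed permutation matrix and $\sigma_a(S)=G_aS$. The row and column of $S$ indexed by $\one$ are positive and rational, so $G_a$ is in fact a permutation matrix fixing $e_\one$. Checking on $\fs$ and $\ft$ gives
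\begin{equation}\label{eq:galois}
\sigma_a(\rho(g))=\rho(\delta_ag\delta_a^{-1})\quad\text{for all }g\in\SL_2(\ZZ/N),\text{ where }\delta_a=\diag(a,1).
\end{equation}

For $k\geq1$ and $W\in R$, put $U_k=ST^kS^{-1}$ and $\Phi_k(W)=U_k\Delta(W)U_k^{-1}$. The next lemma is a matrix form of the congruence used to prove Cauchy's theorem for Hopf and quasi-Hopf algebras in \cite{KSZ,NS07}.

\begin{lemma}\label{lem:rotation}
The entries of $\Phi_k(W)$ lie in $\OO$. If $q$ is a power of a prime $\ell$, then
\[
\bigl(\Phi_{qk}(W)_{XY}\bigr)^q-\Phi_k(W^q)_{XY}\in\ell\OO .
\]
\end{lemma}

\begin{proof}
Suppose first that $W$ is an object. We use the generalised Frobenius--Schur indicators of $\cM$, whose centre is $\cM\boxtimes\cM^{\mathrm{rev}}$. To the simple object $X\boxtimes Y^*$ of this centre, \cite[Section~2]{NS10} attaches a rotation operator $E_{k,W}$ on $\Hom(X\otimes Y^*,W^{\otimes k})$. Its $k$th power is multiplication by a root of unity, and $(E_{qk,W})^q=E_{k,W^{\otimes q}}$. By \cite[Proposition~5.5]{NS10},
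\[
\tr E_{k,W}=\frac1{n^2}\sum_{Z,Z'}s_{XZ}\,\theta_Z^k\,N_{WZ'}^{Z}\,\theta_{Z'}^{-k}\,\overline{s_{Z'Y}}=\Phi_k(W)_{XY}.
\]
An operator $E$ of finite order has $\tr E\in\OO$ and $(\tr E)^q-\tr(E^q)\in\ell\OO$, so both assertions hold for objects. They extend to $R$, because $\Phi_k$ is $\OO$-linear and the $q$th power map is additive on the commutative rings $\OO/\ell\OO$ and $R/\ell R$.
\end{proof}

Let $N'$ be a Hall divisor of $N$, and regard $\SL_2(\ZZ/N')$ as a direct factor of $\SL_2(\ZZ/N)$. Let $S'$ and $T'$ be the images under $\rho$ of the elements $\fs$ and $\ft$ of this factor. By (\ref{eq:galois}), $S'$ has entries in $\QQ(\zeta_{N'})$. Also, whenever $a\equiv1\pmod{N/N'}$,
\begin{equation}\label{eq:local}
\sigma_a(S')=G_aS'=S'G_a^{-1},\qquad G_aT'G_a^{-1}=(T')^{a^2}.
\end{equation}
Taking $a\equiv-1\pmod{N'}$ gives $\overline{S'}=G_aS'=(S')^{-1}$. So $S'$ is symmetric, and $\overline{S'}$ is obtained from $S'$ by permuting rows.

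\begin{lemma}\label{lem:denominators}
The entries of $nS'$ lie in $\ZZ[\zeta_{N'}]$. They are divisible by every prime $\ell$ that divides $n$ but not $N'$.
\end{lemma}

\begin{proof}
Fix $X$ and $Y$, and put $W=d_Y\sum_Z\overline{s_{YZ}}\,Z\in R$. The only non-zero entry of $\Delta(W)$ is $n^2$, in position $(Y,Y)$. In particular $W^2=n^2W$.

Choose $k\geq1$ with $k\equiv-1\pmod{N'}$ and $k\equiv0\pmod{N/N'}$. Since $\fs\ft^{-1}\fs^{-1}=\ft\fs\ft$, we have $U_k=T'S'T'$. So $\Phi_k(W)_{XZ}$ is a root of unity times $n^2S'_{XY}\overline{S'_{ZY}}$. Choose $Z$ with $\overline{S'_{ZY}}=S'_{XY}$. Lemma~\ref{lem:rotation} then shows that $(nS'_{XY})^2\in\OO$, which proves the first assertion.

If $\ell$ divides $n$ but not $N'$, we may also take $k$ divisible by $\ell$. As $W^\ell\in\ell R$, Lemma~\ref{lem:rotation} with $q=\ell$ gives $(nS'_{XY})^{2\ell}\in\ell\OO$. Since $\ell$ is unramified in $\QQ(\zeta_{N'})$, it divides $nS'_{XY}$.
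\end{proof}

Taking $N'=N$ and using $nS_{\one\one}=1$, we recover a result of \cite{NS07}.

\begin{corollary}\label{cor:cauchy}
Every prime dividing $n$ divides $N$.
\end{corollary}

\section{Main results for fusion categories}\label{sec:main}

We keep the notation of Section~\ref{sec:modular}. Put $m=n/\rad(n)$, let $M\geq m$ be an integer, and let $p>4M^2$ be a prime dividing $n$. Then $p\geq5$, and $p^2$ does not divide $n$. For $\alpha,\beta\in\OO$, write $\alpha\equiv\beta$ if $\alpha-\beta$ lies in every prime ideal containing $p$. Integers prime to $p$ can be cancelled from such congruences, and every root of unity of $p$-power order is congruent to $1$.

Let $P$ be the largest power of $p$ dividing $N$, so that $P\geq p$ by Corollary~\ref{cor:cauchy}. Write $S_p$ and $T_p$ for the matrices $S'$ and $T'$ when $N'=P$, and $S_{p'}$ for $S'$ when $N'=N/P$. Then $S=S_{p'}S_p$, and $S_{p'}$ commutes with $S_p$ and $T_p$. Also $T_p=\diag(\eta_X)$, where $\eta_X$ is the $p$-part of the root of unity $\theta_X$. By Lemma~\ref{lem:denominators}, the matrix
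\[
c=pmS_p
\]
has entries in $\ZZ[\zeta_P]$, and $(n/p)S_{p'}^{-1}$ has entries in $\OO$. Let $\Omega$ be the set of $X$ such that $c_{X\one}\neq0$ and $\eta_X$ has order $P$.

\begin{lemma}\label{lem:omega}
The function $X\mapsto\eta_X$ takes at least $p-1$ values on $\Omega$. If $X\in\Omega$, then $c_{X\one}$ is an integer with $0<|c_{X\one}|\leq2m\sqrt p<p$, and $\mu(c_{XX})\leq 2p^2m^2/\varphi(P)$.
\end{lemma}

\begin{proof}
Let $a$ run over the $\varphi(P)$ units that are $1$ modulo $N/P$, and write $G_ae_X=e_{aX}$. By (\ref{eq:local}), the vector $ce_\one$ is rational and is fixed by each $G_a$, while $\sigma_a(c_{XY})=c_{a^{-1}X,Y}$ and $\eta_{aX}^{a^2}=\eta_X$. So each $G_a$ preserves $\Omega$, and for $X\in\Omega$ the map $a\mapsto\eta_{aX}$ is two-to-one. Therefore
\[
\varphi(P)\,\mu(c_{XY})=\sum_a|c_{aX,Y}|^2\leq2\sum_Z|c_{ZY}|^2=2p^2m^2 .
\]
Taking $Y=\one$ and $Y=X$ gives the two bounds.

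If $\Omega$ were empty, then $T_p^{P/p}$ would fix $S_pe_\one$, and hence would fix $Se_\one$. This vector has no zero entry, so $T_p^{P/p}$ would be the identity, which is false. Thus $\eta$ takes at least $\varphi(P)/2$ values on $\Omega$, and this is enough if $P\geq p^2$.

Suppose that $P=p$. The upper triangular subgroup of $\SL_2(\FF_p)$ fixes $e_\one$, and the elements $\fs^{-1}\ft^b\fs$ with $b\neq0$ lie in a single double coset of it. So
\[
\sum_X\eta_X^b\,c_{X\one}^2=p^2m^2\,(S_p^{-1}T_p^bS_p)_{\one\one}
\]
is the same for all non-zero $b\in\FF_p$. By Fourier inversion, the sum of $c_{X\one}^2$ over the $X$ with $\eta_X=\zeta$ is the same for all primitive $p$th roots of unity $\zeta$. As $\Omega$ is not empty, all $p-1$ of them occur.
\end{proof}

\begin{lemma}\label{lem:block}
If $X\in\Omega$, then $s_{XY}\equiv d_Xd_Y$ and $c_{YX}\equiv d_Xc_{Y\one}$ for every $Y$.
\end{lemma}

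\begin{proof}
Choose $k\geq1$ with $k\equiv-1\pmod P$ and $k\equiv0\pmod{N/P}$. Then $U_k=T_pS_pT_p$, and $U_{Pk}$ is the identity. By Lemma~\ref{lem:rotation} with $q=P$, the matrices $\Phi_k(Y^P)$ and $\Delta(Y)^P$ are congruent entry by entry.

The vector $v=pmU_ke_\one=T_pce_\one$ has entries in $\OO$, and $\Phi_k(Y^P)v=d_Y^Pv$. Comparing $X$-coordinates gives
\[
\omega_X(Y)^P\eta_Xc_{X\one}\equiv d_Y^P\eta_Xc_{X\one}.
\]
By Lemma~\ref{lem:omega} we may cancel $\eta_Xc_{X\one}$. So $(\omega_X(Y)-d_Y)^P\equiv0$, and the first congruence follows.

The first congruence says that every entry of $nS(e_X-d_Xe_\one)$ is congruent to $0$. Multiplying by $m(n/p)S_{p'}^{-1}$, we find that the same is true of $(n/p)^2c(e_X-d_Xe_\one)$. Since $n/p$ is prime to $p$, this is the second congruence.
\end{proof}

In particular, $d_X$ is determined modulo $p$ by $c_{X\one}$ and $c_{XX}$. There are only $O(m\sqrt p)$ possibilities for the former. The main step is to show that the latter has very few possible residues.

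\begin{lemma}\label{lem:diagonal}
If $X\in\Omega$, then $2c_{XX}$ is congruent to a sum of at most $L(M)$ positive or negative divisors of $p^2-1$.
\end{lemma}

\begin{proof}
If $P\geq p^2$, then $\mu(c_{XX})\leq3m^2$ by Lemma~\ref{lem:omega}. By Lemma~\ref{lem:cassels}, $2c_{XX}$ is then congruent to a sum of at most $12m^2$ terms $\pm1$. So assume that $P=p$, and put $\Sigma=\SL_2(\FF_p)$ and $\zeta=\eta_X$.

Let $H_1=\FF_p^\times$, and let $H_2$ be the group of elements of norm $1$ in $\FF_{p^2}$. Every $b\in\FF_p$ has exactly two preimages under the map $u\mapsto u+u^{-1}$ on the disjoint union of $H_1$ and $H_2$. An element of $\Sigma$ with trace other than $\pm2$ is determined up to conjugacy by its trace. For each of the traces $2$ and $-2$ there are two non-central classes, and conjugation by $\delta_a$ swaps them exactly when $a$ is a non-square modulo $p$. The character table of $\Sigma$ (see \cite{Bonnafe}) shows the following for each irreducible representation $\pi$, with character $\chi_\pi$.
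\begin{enumerate}
\item[(i)] The $\zeta$-eigenspace of $\pi(\ft)$ has dimension at most $1$.
\item[(ii)] As a function of $u\in H_i\setminus\{\pm1\}$, the value of $\chi_\pi$ at trace $u+u^{-1}$ is $0$, $\pm\psi(u)$ or $\pm(\psi(u)+\psi(u)^{-1})$, for a character $\psi$ of $H_i$.
\item[(iii)] On the two non-central classes of trace $2$, the values of $\chi_\pi$ have sum of modulus at most $2$ and difference of modulus at most $\sqrt p$. The same holds for trace $-2$.
\end{enumerate}

\emph{Step 1: a formula for $c_{XX}$.}
Let $x_\pi$ be the $\pi$-isotypic component of $e_X$, and put $w_\pi=|x_\pi|^2$, so that $\sum w_\pi=1$. If $x_\pi\neq0$, then it is a $\zeta$-eigenvector of $T_p$, so by (i) it generates a single copy of $\pi$. In that copy, the orthogonal projection onto $\mathbb{C}x_\pi$ is $p^{-1}\sum_b\zeta^{-b}T_p^b$. This gives the usual formula for a Bessel function in terms of characters:
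\[
c_{XX}=m\sum_{b\in\FF_p}\zeta^{-b}\chi(\ft^b\fs),\qquad\text{where }\chi=\sum_\pi w_\pi\chi_\pi .
\]
Here $\ft^b\fs$ is non-central and has trace $b$.

\emph{Step 2: making the coefficients rational.}
We have
\[
w_\pi=\frac{\chi_\pi(1)}{|\Sigma|}\sum_{g\in\Sigma}\chi_\pi(g^{-1})\rho(g)_{XX}.
\]
Let $\tau$ be an automorphism of $\overline{\QQ}$, restricting to $\sigma_a$ on $\QQ(\zeta_N)$. Define $\pi'$ by $\chi_{\pi'}(\delta_ag\delta_a^{-1})=\tau(\chi_\pi(g))$. Then $\tau(w_\pi)=w_{\pi'}$ by (\ref{eq:galois}), and hence $\tau(\chi(g))=\chi(\delta_ag\delta_a^{-1})$.

So $\chi(\ft^b\fs)$ is rational for $b\neq\pm2$, and $\chi(\ft^{\pm2}\fs)=\alpha_\pm+\beta_\pm\gamma$, where $\gamma=\sum_j\bigl(\frac jp\bigr)\zeta^j$ is the quadratic Gauss sum and $\alpha_\pm,\beta_\pm\in\QQ$. On the other non-central class of the same trace, $\chi$ takes the value $\alpha_\pm-\beta_\pm\gamma$. By (iii), $|\alpha_\pm|\leq1$ and $|\beta_\pm|\leq1/2$. Put $h_0(\pm2)=\alpha_\pm$ and $h_0(b)=\chi(\ft^b\fs)$ for $b\neq\pm2$, and define
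\[
h(b)=h_0(b)+\beta_+\Bigl(\frac{2-b}p\Bigr)+\beta_-\Bigl(\frac{-2-b}p\Bigr),\qquad f(b)=m\bigl(h(b)-h(0)\bigr).
\]
Then $c_{XX}=\sum_{b\neq0}f(b)\zeta^{-b}$ with rational coefficients. Since $c_{XX}\in\ZZ[\zeta]$, the function $f$ is integer-valued.

\emph{Step 3: the idempotent theorem.}
Put $f_i(u)=f(u+u^{-1})$ for $u\in H_i$. Then
\[
2c_{XX}\equiv2\sum_{b\in\FF_p}f(b)=\sum_{u\in H_1}f_1(u)+\sum_{u\in H_2}f_2(u).
\]
Let $b=u+u^{-1}$ with $u\neq\pm1$. If $u\in H_1$, then $\pm2-b=-(u\mp1)^2/u$. If $u\in H_2$, write $u=z/z^p$ with $z\in\FF_{p^2}^\times$. Then $\pm2-b=-(z\mp z^p)^2/z^{p+1}$. In $\FF_p$, the element $(z+z^p)^2$ is a square, $(z-z^p)^2$ is a non-square, and $z^{p+1}$ is a square exactly when $u$ is a square in $H_2$. So on $H_i\setminus\{\pm1\}$, each Legendre symbol in the definition of $h$ is a constant sign times the quadratic character of $H_i$.

Together with (ii), this shows that $u\mapsto h(u+u^{-1})$ agrees on $H_i\setminus\{\pm1\}$ with a function of norm at most $3$. At each of the two remaining points they differ by at most $5$, and the indicator function of a point has norm $1$. As $|h(0)|\leq3$, we obtain $\|f_i\|\leq16m$. By Theorem~\ref{thm:GS}, $\sum_uf_i(u)$ is a signed sum of at most $\lambda(16M)$ orders of subgroups of $H_i$. These orders divide $p^2-1$.
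\end{proof}

\begin{theorem}\label{thm:sylow}
Let $\cC$ be an integral fusion category of dimension $n$, with $n/\rad(n)\leq M$, and let $p>4M^2$ be a prime dividing $n$. Then $\cZ(\cC)$ has a set $\Omega$ of simple objects such that:
\begin{enumerate}
\item the $p$-parts of their twists are non-trivial and take at least $p-1$ values,\label{sy1}
\item $s_{XY}\equiv d_Xd_Y$ for all $X\in\Omega$ and all $Y$, and\label{sy2}
\item for all $X\in\Omega$, the dimension $d_X$ divides $n/p$ and lies in $B_M(p)$.\label{sy3}
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (\ref{sy1}) and (\ref{sy2}) are in Lemmas~\ref{lem:omega} and~\ref{lem:block}. Let $X\in\Omega$. Since $c$ is symmetric, $d_Xc_{\one\one}\equiv c_{X\one}\not\equiv0$, so $p$ does not divide $d_X$. Also $2c_{X\one}d_X\equiv2c_{XX}$, so $d_X\in B_M(p)$ by Lemmas~\ref{lem:omega} and~\ref{lem:diagonal}.
\end{proof}

\begin{remark}
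Suppose that a finite group $G$ has a Sylow subgroup $\langle g\rangle$ of order $p$. By Sylow's theorem, the size of the conjugacy class of $g$ is congruent modulo $p$ to $|N_G(\langle g\rangle):C_G(g)|$, which divides $p-1$. This class size is the dimension of a simple object of $\cZ(\Vect_G)$, and part (\ref{sy3}) is a weak form of that congruence. Part (\ref{sy2}) says that $X$ lies in the principal $p$-block, by analogy with Brauer's theory of such groups~\cite{Brauer}.
\end{remark}

When $d_X$ is small, the congruences in part (\ref{sy2}) force equalities, much as in Blichfeldt's work on linear groups of small degree.

\begin{theorem}\label{thm:tannakian}
Let $\cC$ be an integral fusion category of dimension $n=ab$, where $a,b\in\NN$, $b>1$ and $n/\rad(n)\leq M$. Let $p$ be the least prime dividing $b$. Suppose that $p>2a^2$, that $p>4M^2$, and that no divisor $d>p$ of $n/p$ lies in $B_M(p)$. Then $\cZ(\cC)$ has a Tannakian subcategory other than $\Vect$.
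\end{theorem}

\begin{proof}
Suppose not. Every divisor of $n$ that is less than $p$ divides $a$, and $a^2<p$. So the simple objects of $\cZ(\cC)$ whose dimension divides $a$ span a fusion subcategory $\cS$. By Theorem~\ref{thm:sylow}(\ref{sy3}) and our hypothesis, $\cS$ contains $\Omega$.

Let $\kappa_X=\theta_X/\eta_X$, a root of unity of order prime to $p$. Let $\cP$ be spanned by the simple objects $X$ of $\cS$ such that
\begin{equation}\label{eq:P}
\kappa_Z=\kappa_X\kappa_Y\quad\text{whenever $Y\in\cS$ and $Z$ is a summand of $X\otimes Y$.}
\end{equation}
Suppose that $X,X'\in\cP$, that $X''$ is a simple summand of $X\otimes X'$, and that $Z$ is a summand of $X''\otimes Y$ with $Y\in\cS$. Then $Z$ is a summand of $X\otimes(X'\otimes Y)$, so $\kappa_Z=\kappa_X\kappa_{X'}\kappa_Y=\kappa_{X''}\kappa_Y$. Hence $\cP$ is a fusion subcategory.

We claim that $\cP$ contains $\Omega$. For $X\in\Omega$ and $Y\in\cS$, put
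\[
\beta=\sum_ZN_{XY}^Z\,d_Z\Bigl(1-\frac{\kappa_Z}{\kappa_X\kappa_Y}\Bigr).
\]
By (\ref{eq:balance}) and Theorem~\ref{thm:sylow}(\ref{sy2}), $\beta\equiv d_Xd_Y-s_{XY^*}\equiv0$. As $\beta$ lies in a cyclotomic field in which $p$ is unramified, $\beta/p\in\OO$. Every conjugate of $\beta$ has modulus at most $2a^2<p$, so $\beta=0$. Taking real parts gives (\ref{eq:P}), which proves the claim.

Applying (\ref{eq:P}) with $Y=X^*$ and $Z=\one$ gives $\kappa_X^2=1$ for $X\in\cP$. So $\kappa$ is a grading of $\cP$ by $\{\pm1\}$. Let $\cP_0$ be its trivial component, in which every twist has $p$-power order. By (F3), the M\"uger centre of $\cP_0$ has trivial twist and is Tannakian, so it is $\Vect$. Thus $\cP_0$ is modular, and $\cP\simeq\cP_0\boxtimes\cQ$ with $\dim\cQ\in\{1,2\}$. The twists of $\cQ$ are fourth roots of unity. Hence $\eta$ takes at least $p-1$ non-trivial values on $\cP_0$, by Theorem~\ref{thm:sylow}(\ref{sy1}).

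Since $\cZ(\cP_0)\simeq\cP_0\boxtimes\cP_0^{\mathrm{rev}}$, Corollary~\ref{cor:cauchy} applied to $\cP_0$ shows that $\dim\cP_0$ is a power of $p$. The dimension of a simple object of $\cP_0$ divides $\dim\cP_0$ and is less than $p$. So the simple objects of $\cP_0$ are invertible, and they form a $p$-group $H$.

A non-identity element of $H$ with trivial twist would generate a Tannakian subcategory, so there is none. An element of $H$ whose underlying object in $\cC$ is $\one$ has trivial twist. So $H$ embeds in the group of invertible objects of $\cC$, whose order divides $n$. It follows that $|H|\leq p$. But an object and its dual have the same twist, so $\eta$ takes at most $(p-1)/2$ non-trivial values on $H$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:step}
Let $n$ be $(M,A)$-admissible, with Hall divisors $a_0,\ldots,a_r$ as in Definition~\ref{def:admissible}. Let $\cC$ be an integral fusion category whose dimension divides $n$ but not $a_0$. Then $\cZ(\cC)$ has a Tannakian subcategory $\Rep(G)$, where $G$ is a simple group whose order is prime or divides $a_0$.
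\end{corollary}

\begin{proof}
Put $n'=\dim\cC$, and choose $i$ such that $n'$ divides $a_{i+1}$ but not $a_i$. Put $a=\gcd(n',a_i)$ and $b=n'/a$. Then $b>1$, $b$ divides $a_{i+1}/a_i$, and $n'/\rad(n')$ divides $n/\rad(n)$. So Theorem~\ref{thm:tannakian} gives a Tannakian subcategory $\Rep(G)$ with $G\neq1$. Replacing $G$ by a quotient, we may assume that it is simple. By (F2), $|G|$ divides $n$.

Suppose that $G$ is non-abelian and that $|G|$ does not divide $a_0$. Choose $j$ such that $|G|$ divides $a_{j+1}$ but not $a_j$, and let $p$ be a prime dividing both $|G|$ and $a_{j+1}/a_j$. The number $d$ of Sylow $p$-subgroups of $G$ divides $a_{j+1}/p$, exceeds $p$, and is $1$ modulo $p$. So $d\in B_M(p)$, contrary to Definition~\ref{def:admissible}(\ref{ad2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $M$ and $A$ from Theorem~\ref{thm:density}, and let $E$ be the set of integers that are not $(M,A)$-admissible. Let $n\notin E$, with $a_0$ as in Definition~\ref{def:admissible}.

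Consider a fusion category whose dimension divides $n$ but not $a_0$. If it is not integral, apply (F1). If it is integral, apply Corollary~\ref{cor:step} and (F2). In either case it is Morita equivalent to a $G$-extension of a smaller fusion category, where $G$ is simple and $|G|$ is prime or divides $a_0$. The dimension of the smaller category is a rational algebraic integer, and so is again a divisor of $n$.

Starting in dimension $n$ and repeating this step, we reach a category $\cD$ whose dimension divides $a_0$. The product of $\dim\cD$ and the orders of the non-abelian groups used divides $n$, and it involves only primes dividing $a_0$. As $a_0$ is a Hall divisor, this product divides $a_0$, so it is at most $A$.
\end{proof}

\section{Applications to simple categories and Hopf algebras}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(\ref{B1}) Let $\varepsilon>0$, and take $M$ and $A\geq2$ as in Theorem~\ref{thm:density}. Let $\cC$ be a simple fusion category whose dimension $n>A$ is $(M,A)$-admissible. By (F1), $\cC$ is integral. By Corollary~\ref{cor:step}, $\cZ(\cC)$ has a Tannakian subcategory $\Rep(G)$, where $G\neq1$ and $|G|$ is prime or at most $A$. By (F2), $|G|$ divides $n$.

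The image of $\Rep(G)$ under the forgetful functor generates $\Vect$ or $\cC$. In the first case $\cC$ is a $G$-extension, necessarily of $\Vect$, so $n=|G|$. In the second case there is a dominant tensor functor $\Rep(G)\to\cC$, so $n\leq|G|$ and again $n=|G|$. As $n>A$, it follows that $n$ is prime. The primes have density $0$, so the set in question has upper density at most $\varepsilon$, for every $\varepsilon>0$.

(\ref{B2}) The finite-dimensional comodules of a semisimple complex Hopf algebra of dimension $n$ form a fusion category of dimension $n$. Its fusion subcategories correspond to the Hopf subalgebras, so this follows from (\ref{B1}).

(\ref{B3}) Fusion categories of prime dimension are pointed \cite{ENO05}, so we may assume that $a\geq2$. Let $a'$ divide $a$, and put $M=a'/\rad(a')$. Then $M\leq a/2$, so $p>4M^2$, and no divisor of $a'$ exceeds $p$. By (F1), or by Theorem~\ref{thm:tannakian} and (F2), every fusion category of dimension $a'p$ reduces to one of smaller dimension. We can repeat this until the dimension is prime to $p$, when it divides $a$. The last assertion follows from \cite[Theorem~1.6]{ENO11}, by which fusion categories whose dimension is an integer with at most two prime divisors are weakly group-theoretical.
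\end{proof}

\begin{remark}\label{rem:tight}
Two observations limit how far these results can be strengthened.
\begin{enumerate}
\item Suppose that $\cD$ has integer dimension and is not weakly group-theoretical. Being weakly group-theoretical passes to fusion subcategories \cite[Proposition~4.1]{ENO11}, so no $\cD\boxtimes\Vect_{\ZZ/k}$ has this property. The dimensions of these categories have density $1/\dim\cD$. Hence Theorem~\ref{thm:A} with $\cD=\Vect$ would settle the question in \cite{ENO11} completely.
\item The category $\Vect_{\ZZ/p}$ is simple for every prime $p$. So the set in Theorem~\ref{thm:B}(\ref{B1}) has at least $(1+o(1))x/\log x$ elements up to $x$.
\end{enumerate}
\end{remark}

Our proof gives no upper bound of comparable size, and the set $B_M(p)$ is much larger than the single residue class that suffices for groups. This suggests two questions.

\begin{question}
Is the number of integers up to $x$ that are dimensions of simple fusion categories asymptotic to $x/\log x$?
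\end{question}

\begin{question}
Let $p$ be a prime dividing $n$ exactly once, and suppose that no divisor $d>1$ of $n$ is congruent to $\pm1$ modulo $p$. Must the centre of an integral fusion category of dimension $n$ have a Tannakian subcategory other than $\Vect$?
\end{question}

\end{document}
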